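# Surgery for the Combinatorial Yamabe Flow on Surfaces

Claude

*Autonomous unpublished manuscript*

**abstract**

Luo conjectured that the combinatorial Yamabe flow on a closed triangulated surface has no essential singularities. He also conjectured that it converges to constant curvature after finitely many surgeries, each of which flips the long edge of a collapsed triangle without changing the metric. We prove the first statement. The second is false as stated, because vertices can collide and necks can pinch in finite time. Our main theorem is that it becomes true for every initial metric if the flips are made slightly before the collapse, with an arbitrarily small margin. Finiteness and convergence were previously known when the triangulation is kept Delaunay at all times.

## §1. Introduction

**1.1.** The combinatorial Yamabe flow of Luo [Lu] deforms a piecewise flat metric on a triangulated surface by rescaling it at the vertices. Luo proved that the flow converges exponentially fast to constant curvature if it meets no singularity. But a triangle may collapse to a segment. He proposed to flip the long edge of that triangle, keep the metric, and restart the flow, and he conjectured that finitely many such surgeries always suffice. We show that the answer depends on the timing of the surgery. If one waits for the collapse, the surface itself may be destroyed. If one acts a little earlier, the conjectured conclusion always holds.

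**1.2.** Let $M$ be a closed connected surface and $T$ a triangulation of $M$ with vertex set $V$ and $n$ triangles. Loops and multiple edges are allowed unless $T$ is called *simplicial* (see remark 3.4). A *PL metric* assigns a length $\ell(e)>0$ to each edge, subject to the strict triangle inequalities. The curvature $K_v$ is $2\pi$ minus the cone angle at $v$.

Fix a target $\bar K:V\to(-\infty,2\pi)$ with $\sum_v\bar K_v=2\pi\chi(M)$, and put $f=K-\bar K$. By the Gauss–Bonnet theorem, $\sum_v f_v=0$. The normalized flow starting at $\ell_0$ is

$$\frac{du_v}{dt}=-u_vf_v,\qquad u_v(0)=1,\qquad \ell(vv')=u_uu_{v'}\ell_0(vv')\Big|_{u_u:=u_v},$$

that is,

$$\frac{d}{dt}\log \ell(vv')=-(f_v+f_{v'}).\tag{1.1}$$

In [Lu] the target is the constant $K_{av}=2\pi\chi(M)/|V|$, and $T$ is called *admissible* if it carries a PL metric of constant curvature. An *essential singularity* occurs if some $u_v$ tends to $0$ along a sequence of times.

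To *flip* an edge, lay its two triangles in the plane and replace the edge by the other diagonal of the quadrilateral, with its Euclidean length. This does not change the flat cone metric on $M$. *Luo's surgery* flips the edge $ij$ at the moment when the vertex $k$ of a triangle $ijk$ reaches the interior of $ij$.

The conjecture in [Lu] has three parts.

(a) A PL conformal class contains at most one constant curvature metric, up to scale.

(b) Essential singularities do not occur on any triangulation.

(c) The flow converges to a constant curvature PL metric after finitely many surgeries.

Part (a) was proved by Bobenko, Pinkall and Springborn [BPS]. This paper is about (b) and (c).

**1.3.** Luo excluded essential singularities in finite time, and at time infinity when $T$ is admissible. Our first result is part (b) in full.

**Theorem 1.1.** *For any $T$, $\ell_0$ and $\bar K$, there is a constant $C$ such that $1/C\le u_v(t)\le C$ for all $v$, as long as the flow on $T$ exists.*

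Part (c) fails, since the singularities called removable in [Lu] cannot always be removed.

**Theorem 1.2.** *Let $\bar K=K_{av}$.*

*(a) There is an admissible simplicial triangulation of the orientable surface of genus $11$ on which the flow starting from the equilateral metric becomes singular in finite time. At that time pairs of distinct vertices collide, and Luo's surgery produces edges of length zero.*

*(b) For any two-sided simple closed curve on any closed surface, there are a simplicial triangulation and a PL metric whose flow pinches the curve at its first singular time. That time is finite, and an annulus around the curve collapses to a segment.*

To repair the conjecture, let $\alpha$ and $\beta$ be the two angles facing an edge $e$, and define

$$\tau(e)=\tan\frac\alpha2\,\tan\frac\beta2 .$$

The Delaunay condition $\alpha+\beta\le\pi$ reads $\tau(e)\le1$. When one of the two triangles collapses onto $e$ and the other stays nondegenerate, $\tau(e)$ tends to infinity.

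Fix a threshold $\Lambda\in(1,\infty)$. The *$\Lambda$-flow* follows (1.1) while $\tau<\Lambda$ on all edges. When this fails, possibly at $t=0$, we perform a *surgery*: edges with $\tau\ge\Lambda$ are flipped one at a time, in any order, until none is left. An edge is flipped only if one of the angles facing it is within $2/\sqrt\Lambda$ of $\pi$. Luo's rule is the limiting case $\Lambda=\infty$.

Our main result is the following.

**Theorem 1.3.** *Let $1<\Lambda<\infty$. For every triangulation, every initial PL metric and every target $\bar K$, the $\Lambda$-flow exists for all time and makes only finitely many flips. Its edge lengths converge exponentially fast to a PL metric of curvature $\bar K$.*

The same method shows that Luo's own rule can fail only if two adjacent triangles degenerate together, possibly in the limit.

**Theorem 1.4.** *Consider the flow with Luo's surgery. Suppose there is $\eta>0$ such that at every time, and before and after every flip, each edge is a side of some triangle whose angles are all at least $\eta$. Then the flow exists for all time, has finitely many surgeries, and converges exponentially fast to a flat cone metric of curvature $\bar K$.*

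**1.4.** The initial metrics in theorem 1.2 are special, and we do not settle the following.

**Question.** *Does part (c) hold with Luo's surgery for almost every initial metric? Can a solution undergo infinitely many of Luo's surgeries, all of them well defined?*

**1.5.** The closest earlier work concerns the other limiting case, $\Lambda=1$. Gu, Luo, Sun and Wu [GLSW] keep the triangulation Delaunay and prove exponential convergence, and Wu [Wu] proves that their flow makes finitely many flips. Those flips take place in cyclic quadrilaterals and obey Ptolemy's relation. Their flow therefore stays in one discrete conformal class and is the gradient flow of one convex function. For $\Lambda>1$ every flip violates Ptolemy's relation, so this structure is lost. Accordingly, we do not claim that the limit in theorem 1.3 is discretely conformal to the initial metric.

Ge and Jiang [GJ] avoid surgery by continuing the flow beyond the triangle inequalities. They obtain convergence when the initial conformal class on $T$ contains a constant curvature metric. Campen and Zorin [CZ] record the finiteness of Luo's surgeries as open, and ask whether such a flip can create an edge of length zero. For the flow, theorem 1.2(a) shows that it can.

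Many functionals are known to be monotone under Delaunay flips, among them the Dirichlet energy [Rp], the sum of the inradii [La] and hyperbolic volume (see [Rv]). We use Rippa's theorem directly. Our other functional is the sum of the ratios of inradius to circumradius. It is bounded, its gain in a flip has an explicit lower bound, and its rate of change along the flow is controlled however degenerate the triangles are.

**1.6.** Section 2 contains the estimates for triangles and flips. Theorems 1.1 and 1.2 are proved in §3. In §4 we study thin necks. Theorem 1.3 is proved in §5 and theorem 1.4 in §6. Appendix A contains the trigonometry behind theorem 2.2.

## §2. Geometry of Triangles and Flips

We write $|\Delta|$ for the area of a triangle, $R(\Delta)$ for its circumradius, and $|f|$ for the Euclidean norm of $f$. The letter $C$ denotes positive constants that may change from line to line. They may depend on $\Lambda$ and on the solution, but not on the time or on the flip.

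**2.1.** Let $\Delta$ have angles $\theta_1,\theta_2,\theta_3$ and opposite sides $x_1,x_2,x_3$, and let $\{i,j,k\}=\{1,2,3\}$. Extend a function $g$ on the three corners affinely, and put

$$\mathcal E_\Delta(g)=2\int_\Delta|\nabla g|^2=\sum_k\cot\theta_k\,(g_i-g_j)^2 .$$

We use the same symbol for the associated bilinear form. The indicator function $1_i$ of a corner satisfies

$$\mathcal E_\Delta(1_i)=\cot\theta_j+\cot\theta_k=\frac{\sin\theta_i}{\sin\theta_j\sin\theta_k}=\frac{x_i^2}{2|\Delta|}.\tag{2.1}$$

Theorem 2.1 of [Lu] states that $\partial\theta_i/\partial\log u_j=-\mathcal E_\Delta(1_i,1_j)$, also when $i=j$. Put $\mathcal E=\sum_\Delta\mathcal E_\Delta(f)$. Along the flow,

$$\frac{d\theta_i}{dt}=\mathcal E_\Delta(1_i,f),\qquad \frac{d}{dt}|f|^2=-2\mathcal E.\tag{2.2}$$

Flips do not change $f$. Hence $|f|$ is nonincreasing and $\int\mathcal E\,dt\le|f(0)|^2/2$.

The ratio of inradius to circumradius is

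$$G(\Delta)=\cos\theta_1+\cos\theta_2+\cos\theta_3-1\in[0,\tfrac12].$$

**Lemma 2.1.** *(a) Let $\delta>0$. If $g_j-g_i$ and $g_k-g_i$ are both at least $\delta$, or both at most $-\delta$, then $\mathcal E_\Delta(g)\ge\delta^2\theta_i$. In particular $\mathcal E_\Delta(1_i)\ge\theta_i$.*

*(b) Along the flow, $|dG(\Delta)/dt|\le(3\mathcal E_\Delta(f)/2)^{1/2}$.*

*(c) Along the flow, $\big|d|\Delta|/dt\big|\le12R(\Delta)^2|f|$.*

**Proof.** (a) On a segment of length $r$ from the $i$-th corner to the opposite side, $|\nabla g|\ge\delta/r$. Integrate in polar coordinates.

(b) Let $s_i=\sin\theta_i$. By (2.2), $dG/dt=-\mathcal E_\Delta(s,f)$. The triangle inequality gives $|s_i-s_j|\le s_k$, so $\mathcal E_\Delta(s)\le\sum_k|\cos\theta_k\sin\theta_k|\le3/2$. Now apply the Cauchy–Schwarz inequality.

(c) Heron's formula gives $\partial|\Delta|/\partial\log x_i=\frac12x_i^2\cot\theta_i=Rx_i\cos\theta_i$. Also $x_i\le2R$ and $|d\log x_i/dt|\le2|f|$. QED

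**2.2.** The following notation is used for all flips. The old triangles are $ikj$ and $ijl$, with angles $\alpha$ at $k$ and $\beta$ at $l$. The new triangles are $ikl$ and $kjl$. The lengths are

$$a=|ik|,\quad b=|kj|,\quad c=|jl|,\quad d=|li|,\quad p=|ij|,\quad q=|kl| .$$

Let $\theta_a,\theta_b,\theta_c,\theta_d$ be the angles facing $a,b,c,d$ in the old triangles, and $\theta_a',\theta_b',\theta_c',\theta_d'$ those in the new ones. Thus $\theta_a,\theta_d$ lie at $j$, and $\theta_b,\theta_c$ lie at $i$. Put $\varphi=\alpha+\beta-\pi$. If $\varphi>0$, the two old triangles are distinct and form a strictly convex quadrilateral, so the flip is defined. Its *gain* $\gamma$ is the increase of $\sum_\Delta G(\Delta)$.

**Theorem 2.2.** *Suppose $\varphi>0$.*

*(a) Each of $\theta_a',\theta_b',\theta_c',\theta_d'$ exceeds the corresponding old angle. The old diagonal is the longest side of one of the old triangles. The larger of the two circumradii does not increase.*

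*(b) (Rippa [Rp]) For any function $g$ on the four corners, the sum of $\mathcal E_\Delta(g)$ over the two triangles does not increase.*

*(c) The gain satisfies*

$$\gamma\ \ge\ \sin^2\varphi\ \frac{abcd}{(ac+bd)^2}.$$

*(d) If $\tau(ij)\ge\Lambda$, then $\sin\varphi\ge(1-1/\Lambda)\max(\sin\alpha,\sin\beta)$.*

*(e) If $\tau(ij)\ge\Lambda$ and the sines of $\alpha,\beta,\theta_a,\theta_d$ are at least $\kappa>0$, then $q\ge e^{-C\gamma}(b+c)$, where $C$ depends only on $\kappa$ and $\Lambda$.*

Parts (a), (c), (d) and (e) are proved in appendix A.

**2.3.** Let $\ell_{\max}$ be the length of the longest edge of $T$.

**Lemma 2.3.** *If $\tau\le\Lambda$ on all edges, then every triangle has $R(\Delta)\le(2\Lambda)^n\ell_{\max}$.*

**Proof.** Let $\alpha$ be the largest angle of $\Delta$ and $e$ the opposite side, and put $x=\tan(\alpha/2)$. If $x\le2\Lambda$, then $\sin\alpha\ge1/(2\Lambda)$, so $R(\Delta)\le\Lambda\ell_{\max}$.

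Otherwise let $\Delta'$ be the triangle across $e$, and $\beta$ its angle facing $e$. Then $\tan(\beta/2)\le\Lambda/x<1/2$. So $\beta<\pi/3$, and $\Delta'$ has a side longer than $e$. Moreover $\sin\beta\le2\Lambda/x\le2\Lambda\sin\alpha$, so $R(\Delta)\le2\Lambda R(\Delta')$. Repeat with $\Delta'$. The longest side increases at each step, so there are fewer than $n$ steps. QED

This shows that the $\Lambda$-flow is well defined. On a fixed triangulation, (1.1) keeps the lengths in a compact subset of $(0,\infty)$ during any finite time. By the lemma, no triangle can degenerate before some $\tau$ reaches $\Lambda$. Each surgery ends after finitely many flips, because any sequence of flips of non-Delaunay edges in a fixed flat cone metric is finite [BS]. The flow then runs for a positive time. It is therefore defined on an interval $[0,t_*)$, and if $t_*<\infty$ the surgery times accumulate at $t_*$.

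A *stage* is any triangulation with metric that occurs in the flow, including those between two flips of one surgery. It is *regular* if $\tau\le\Lambda$ on all edges. We may assume that the initial stage is regular. Then only stages strictly inside a surgery can fail to be regular.

Since $0\le\sum_\Delta G\le n/2$, lemma 2.1(b) gives the basic estimate

$$\sum_{\text{flips in }[0,t]}\gamma\ \le\ \frac n2+\sqrt{\frac{3n}2}\int_0^t\sqrt{\mathcal E}\,ds.\tag{2.3}$$

## §3. Proofs of Theorems 1.1 and 1.2

**3.1.** To prove theorem 1.1, let $D=\max\ell_0/\min\ell_0$. Since $\sum f_v=0$, we have $\prod u_v=1$, so $\min u\le1$.

Suppose the factors at the corners of a triangle are $u_1\le u_2\le u_3$. The triangle inequality gives $u_2u_3\le2Du_1u_3$, that is, $u_2\le2Du_1$. For an edge $e$, let $\mu(e)$ be the smaller of the factors at its ends. On the sides of our triangle, $\mu$ takes the values $u_1,u_1,u_2$. Since $M$ is connected, $\mu(e)\le C_0:=(2D)^n$ for all $e$.

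Now suppose $u_v>DC_0$. Then the other end of each edge at $v$ has factor at most $C_0$. At any corner at $v$, the ratio of the opposite side to an adjacent side is at most $DC_0/u_v$. So the angle there is at most $\arcsin(DC_0/u_v)$.

Consequently there is $C_1>1$ such that $u_v\ge C_1$ forces the cone angle at $v$ below $2\pi-\bar K_v$. Then $f_v>0$ and $u_v$ is decreasing. Hence $u_v\le C_1$ at all times, and $\prod u_v=1$ gives $u_v\ge C_1^{1-|V|}$. QED

**3.2.** For theorem 1.2(a), start with a triangulation of the orientable surface of genus $11$ whose $1$-skeleton is the complete graph on $15$ vertices [Rg]. Every vertex has degree $14$. In each triangle $xyz$ insert three new vertices $x',y',z'$, and divide it into the seven triangles

$$x'yz,\quad xy'z,\quad xyz',\qquad xy'z',\quad x'yz',\quad x'y'z,\qquad x'y'z'.$$

Consider metrics in which the length of an edge depends only on how many of its ends are new. Let $\alpha$ be the apex angle of the isosceles triangle $x'yz$, and $\omega$ that of $xy'z'$. The cone angles are

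$$\Omega_{old}=14(\pi-\alpha+\omega),\qquad \Omega_{new}=\alpha+(\pi-\omega)+\pi/3 .$$

The angles $\alpha,\omega\in(0,\pi)$ can be chosen freely, and $\alpha-\omega=38\pi/45$ gives constant curvature. So the triangulation is admissible.

Start from the equilateral metric. By uniqueness of solutions, $u$ takes one value on the old vertices and one on the new vertices. Put $\rho=u_{new}/u_{old}$. The three edge lengths are proportional to $1,\rho,\rho^2$, so

$$\alpha=2\arcsin\frac1{2\rho},\qquad \omega=2\arcsin\frac\rho2>\rho .$$

For $1/2<\rho\le1$ all triangles are nondegenerate, and

$$\frac{d}{dt}\log\rho=\Omega_{new}-\Omega_{old}\le\frac{7\pi}3-15\omega<\frac{7\pi}3-\frac{15}2<0 .$$

Thus $\rho$ reaches $1/2$ in finite time. At that moment the two new vertices facing each old edge both arrive at its midpoint. Flipping the edge joins them by an edge of length zero. QED

**3.3.** For part (b), we prescribe the singular metric and solve backward in time. As in [BPS], extend the angles continuously to all positive triples of lengths, using $\pi,0,0$ when a strict triangle inequality fails. Suppose a triangle $ikj$ has $a+b=p$, and let $\Omega$ denote cone angles. For constant $\bar K$, equation (1.1) gives

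$$\frac d{dt}(a+b-p)=p\,\Omega_k-b\,\Omega_i-a\,\Omega_j.\tag{3.1}$$

Triangulate an annulus around the given curve with vertices $x_m,y_m$ and triangles $x_mx_{m+1}y_m$ and $x_{m+1}y_my_{m+1}$, where $m\in\mathbf Z/4$. Define a height $h$ that alternates between $0$ and $1$ on the $x_m$, and between $2$ and $3$ on the $y_m$. Call the vertices of height $1$ or $2$ *inner*, and those of height $0$ or $3$ *outer*.

Extend this to a simplicial triangulation of $M$. Give each edge of the annulus the difference of the heights of its ends as its length, and give all other edges length $1$. The boundary edges of the annulus have length $1$, so the outside triangles are equilateral. Each triangle of the annulus is degenerate. Its middle vertex $k$ is inner, and it has an outer vertex $i$ for which $a=1$ and $b\ge p/2$.

By stellar subdivisions outside the annulus, we first make each outer vertex belong to a triangle containing no other vertex of the annulus. Further subdivisions of such triangles raise the degrees of the outer vertices and leave the inner vertices alone. So we may assume that every outer cone angle is more than twice every inner one. Then (3.1) is negative for all eight triangles of the annulus.

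By Peano's theorem, the extended equation (1.1) has a $C^1$ solution on some interval $[-\epsilon,0]$ with these lengths at time $0$. If $\epsilon$ is small, all triangle inequalities are strict on $[-\epsilon,0)$. By uniqueness for nondegenerate metrics, this solution is the combinatorial Yamabe flow starting from its value at $-\epsilon$. As $t\to0$, each triangle of the annulus collapses to a segment with arclength parameter $h$. The level curves of $h$ shrink to points, and the annulus collapses to $[0,3]$. QED

**3.4. Remark.** If triangulations must remain simplicial, then part (c) of the conjecture fails on an open set of metrics. Take a vertex $j$ of degree three, with neighbors $i,k,l$. Give length $2$ to $ij$ and to all edges at $l$, and length $1$ to the rest. Only $ikj$ is degenerate, and (3.1) is negative once $i$ has large enough degree. By continuity, every nearby PL metric flows to a collapse of $ikj$ alone. The surgery then creates a second edge $kl$.

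## §4. Thin Bands

**4.1.** A *band* $B$ is a simple closed path in the dual graph of $T$. It consists of distinct triangles $\Delta_r$ and distinct edges $e_r$, for $r\in\mathbf Z/m$, such that $\Delta_r$ has one side on $e_r$ and another on $e_{r+1}$. These two sides are its *legs*, and the third is its *base*. The corner between the legs is its *tip*, and the other two angles are its *base angles*. Define

- $\Theta(B)$, the sum of the tip angles;
- $W(B)$, the sum of the cotangents of all base angles;
- $A(B)$, the sum of the lengths of the bases;
- $L(B)$, the length of the shortest leg.

By (2.1) and lemma 2.1(a), $\Theta\le W$. Put $\epsilon_0=\Lambda^{-n}/2$.

**Lemma 4.1.** *If $\Theta(B)\le\epsilon_0$ at a regular stage, then all base angles of $B$ exceed $\epsilon_0$. Consequently $W\le C\Theta$ and $A\le C\Theta L$.*

**Proof.** Let $\theta_r$ be the tip angle of $\Delta_r$, and $\xi_r$ its angle facing $e_r$. The condition $\tau(e_{r+1})\le\Lambda$ reads

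$$\tan\frac{\xi_{r+1}}2\le\Lambda\tan\frac{\xi_r+\theta_r}2 .$$

By concavity of $\arctan$, this gives $\xi_{r+1}\le\Lambda(\xi_r+\theta_r)$. If some $\xi_r\le\epsilon_0$, it follows that $\xi_r+\theta_r\le2\Lambda^n\epsilon_0<\pi/2$ for all $r$. Then each $\Delta_r$ has an obtuse angle facing $e_{r+1}$. So $\ell(e_{r+1})>\ell(e_r)$ all the way around the band, which is impossible. Reversing the direction treats the other base angles. The last two inequalities follow from (2.1) and the law of sines. QED

Call $B$ *thin* if $W(B)\le\epsilon_0$ and all its base angles are at least $\epsilon_0$. At a regular stage the second condition follows from the first. In a thin band, the base is a shortest side of each triangle.

**Lemma 4.2.** *A flip of the $\Lambda$-flow carries a thin band to a thin band, and increases neither $W$ nor $L$. Either the bases are unchanged, or one base is replaced by two of larger total length, or two adjacent bases $b,c$ are replaced by one of length at least $e^{-C\gamma}(b+c)$.*

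**Proof.** We may assume that the flip involves a triangle of $B$. The flipped edge cannot be the base of two triangles of $B$, since their tip angles would satisfy $\alpha+\beta>\pi$. Up to symmetry, three cases remain.

*Splitting.* The edge $ij$ is the base of $ijl\in B$, and $ikj\notin B$. Replace $ijl$ by the two new triangles. Their bases satisfy $a+b>p$. The old base angles are $\theta_c,\theta_d$. The new ones are $\theta_b+\theta_c$, $\theta_d'$, $\theta_a+\theta_d$ and $\theta_c'$.

*Merging.* The edge $ij$ is a leg, and the bases are $b$ and $c$. Replace the two old triangles by $ikl$, with base $q$. The old base angles are $\alpha,\theta_a,\beta,\theta_d$, and the new ones are $\theta_a',\theta_d'$. Theorem 2.2(e) gives the bound on $q$.

*Exchanging.* The edge $ij$ is a leg, and the bases are $a$ and $c$. Replace the two old triangles by the two new ones, which have the same bases. The old base angles are $\alpha,\theta_b,\beta,\theta_d$. The new ones are $\theta_b+\theta_c$, $\theta_d'$, $\theta_a+\theta_d$ and $\theta_b'$.

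In each case, theorem 2.2(a) shows that every new base angle exceeds an old one. It also shows that a leg is removed only if a shorter leg remains, so $L$ does not increase.

Finally, label the four corners $0$ or $1$ so that the legs are exactly the edges whose ends have different labels. Both before and after the flip, the quadrilateral contributes to $W$ the energy of this labelling. By theorem 2.2(b), $W$ does not increase. QED

**Lemma 4.3.** *The following holds for all sufficiently small $\epsilon$. Suppose $\Theta(B)\le\epsilon$ at a regular stage at time $t_1$, and $\int_{t_1}^{t_2}\sqrt{\mathcal E}\,dt\le\sqrt\epsilon$. Then $B$ continues as a thin band up to time $t_2$, with $W\le C\epsilon$.*

**Proof.** Consider a triangle of a thin band, with tip angle $\theta$ and base angles $\xi,\xi'$. By (2.1), (2.2) and the Cauchy–Schwarz inequality,

$$\Big|\frac{d\theta}{dt}\Big|\le C\sqrt{\theta\,\mathcal E},\qquad \Big|\frac{d\xi}{dt}\Big|+\Big|\frac{d\xi'}{dt}\Big|\le C\sqrt{\mathcal E/\theta}.$$

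The triangle contributes $\sin\theta/(\sin\xi\sin\xi')$ to $W$, and the derivative of this term is at most $C\sqrt{\theta\,\mathcal E}$ in absolute value. Therefore $d\sqrt W/dt\le C\sqrt{\mathcal E}$ while $B$ is thin.

Initially $W\le C\epsilon$ by lemma 4.1, and flips do not increase $W$. Thus $W\le C\epsilon<\epsilon_0$ for as long as $B$ is thin. By lemmas 4.1 and 4.2 it stays thin up to $t_2$. QED

**4.2.** Let $I$ be a nonempty proper subset of $V$. The edges with exactly one end in $I$ are the legs of a nonempty family of disjoint bands, the *bands of $I$*. Let $\Theta_I$ be the sum of all their tip angles.

Consider the sum of the cone angles over $I$. A triangle of one of these bands, with tip angle $\theta$, contributes $\theta$ or $\pi-\theta$ to it. Any other triangle contributes $0$ or $\pi$. Hence

$$\operatorname{dist}\Big(\sum_{v\in I}K_v,\ \pi\mathbf Z\Big)\le\Theta_I.\tag{4.1}$$

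By lemma 2.1(a),

$$\mathcal E\ge\delta^2\,\Theta_I\qquad\text{if }\ \min_If-\max_{V\setminus I}f\ge\delta>0.\tag{4.2}$$

If all bands of $I$ are thin, no common base of two of their triangles can be flipped. So lemma 4.2 carries them to the bands of $I$ in the new triangulation.

For a band $B$ of $I$, write $A=A_++A_-$, where $A_+$ counts the bases with ends in $I$. When all bands of $I$ are thin, a flip multiplies each of $A_+$ and $A_-$ by at least $e^{-C\gamma}$. If $A_+=0$, the tips of $B$ go once around a single vertex of $I$, whose cone angle is therefore $\Theta(B)$. If $A_-=0$, the same holds for a vertex outside $I$.

**4.3.** Bands also give an upper bound on lengths that does not depend on the number of flips.

**Lemma 4.4.** *For a stage at time $t_1$ and any later stage at time $t_2$,*

$$\ell_{\max}(t_2)\le n\,\ell_{\max}(t_1)\exp\Big(2\int_{t_1}^{t_2}|f|\,dt\Big).$$

**Proof.** Let $S$ be the maximum of $L(B)$ over all bands. The edges longer than $S$ form a forest in the dual graph. Each of them is therefore a side of a polygon made of fewer than $n$ triangles, whose other sides have length at most $S$. Thus $S\le\ell_{\max}\le nS$. Between surgeries $|d\log S/dt|\le2|f|$. It remains to show that a flip does not increase $S$.

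Take a band $B'$ after the flip, and let $Z$ be the set of its legs other than the new diagonal. An even number of the four sides of the quadrilateral lie in $Z$. After adding the old diagonal to $Z$ if necessary, every old triangle has $0$ or $2$ sides in $Z$. So $Z$ contains the legs of an old band $B$. If the old diagonal was added, it is longer than another element of $Z$, by theorem 2.2(a). Hence $L(B)\ge L(B')$. QED

## §5. A Proof of Theorem 1.3

**5.1.** We begin with a criterion for finiteness. Here $t_*$ may be finite or infinite.

**Proposition 5.1.** *If $\int_0^{t_*}(|f|+\sqrt{\mathcal E})\,dt<\infty$, then the $\Lambda$-flow makes finitely many flips.*

**Proof.** Suppose it makes infinitely many. All limits below are taken over the stages as $t\to t_*$. By (2.3), $\sum\gamma<\infty$. By lemmas 2.3 and 4.4 and theorem 2.2(a),

$$R(\Delta)\le C\,\ell_{\max}(t_1)\tag{5.1}$$

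at every stage from a regular stage at time $t_1$ onward, with $C$ independent of $t_1$. In particular all circumradii are at most some $R_0$. A triangle with shortest side $x$ then satisfies

$$\frac{x^3}{4R_0}\le|\Delta|\le R_0\,x.\tag{5.2}$$

*Step 1. The areas converge.* Let $z_1\ge\dots\ge z_n$ be the areas of the triangles, and fix $s>0$. A flip changes the numbers $\max(z_r,s)$ only if one of the four triangles involved has area greater than $s$. In that case one of the old triangles, say $ikj$, has area greater than $s/2$. Its sides $a,b,p$ are at least $s/(2R_0)$, and $\sin\alpha\ge p/(2R_0)$. Theorem 2.2(c) and (d) give

$$\min(c,d)\le C_s\gamma .$$

The shorter of $c,d$ is a side of one old and one new triangle. Both have area at most $C_s\gamma$, and the total area is unchanged. So the flip changes each $z_r$ by at most $C_s\gamma$.

Between surgeries $|dz_r/dt|\le12R_0^2|f|$, by lemma 2.1(c). Hence $\max(z_r,s)$ has finite total variation for every $s$, and each $z_r$ converges.

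At late stages the triangles thus fall into two classes of fixed sizes. The *large* triangles have all sides at least $2\sigma$, for a fixed $\sigma>0$. The *small* triangles have area and shortest side tending to $0$. By theorem 2.2(c) and (d), a flip of two large triangles has $\gamma\ge1/C$, so there are no such flips at late stages. In particular some triangles are small.

*Step 2. Some triangles are large.* Otherwise the total area tends to $0$. By (5.1) and lemma 2.1(c), the total area at a regular stage at time $t_1$ is then at most

$$C\,\ell_{\max}(t_1)^2\int_{t_1}^{t_*}|f|\,dt=o\big(\ell_{\max}(t_1)^2\big).$$

The shortest side $x$ of a triangle satisfies $x^3\le4R(\Delta)|\Delta|$. So at that stage every triangle has a side of length $o(\ell_{\max})$.

A triangle with one side of length $(1-o(1))\ell_{\max}$ therefore has exactly two such sides. Following them from the longest edge, we obtain a band $B$ with $\Theta(B)=o(1)$. If $t_1$ is late enough, $B$ stays thin up to $t_*$, by lemma 4.3.

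By (1.1) and lemma 4.2, $A(B)$ never falls below $\exp(-C\sum\gamma-2\int|f|)$ times its value at $t_1$. Thus at every later stage some triangle of $B$ has all its sides bounded below. This contradicts the assumption that all triangles are small.

*Step 3. Large and small triangles cannot coexist.* Call a triangle *attached* if it is large, or can be reached from a large triangle by crossing edges of length at least $\sigma$. Call an attached small triangle a *needle*.

The two longer sides of a small triangle differ by $o(1)$. By induction along a path of at most $n$ triangles, each needle has two *long* sides, of length at least $2\sigma-o(1)$, and one *short* side, of length $o(1)$. Hence the set of needles does not change between late surgeries. It is nonempty, because $M$ is connected.

Let $A$ be the sum of the short sides of the needles. Then $A>0$ and $A\to0$. We examine the effect of a late flip on $A$.

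- *Neither old triangle is attached.* Then neither new one is, and $A$ is unchanged.
- *The diagonal is the short side of a needle.* The angle facing it in the needle is acute, so it is the longest side of the other triangle. That triangle is not attached. The needle splits into two needles, and $A$ increases.
- *The diagonal is long, between a large triangle and a needle.* The quadrilateral has exactly one short side. The new triangle containing that side is small, so the other one is large. We again have a large triangle and a needle, and $A$ is unchanged.
- *The diagonal is long, between two needles whose short sides are opposite.* We obtain two needles with the same short sides.
- *The diagonal is long, between two needles whose short sides are adjacent, say $b$ and $c$.* We obtain a needle with short side $q$, and a triangle with three short sides. Since $a,d,p\ge\sigma$, the sines of $\alpha,\beta,\theta_a,\theta_d$ are at least $\sigma/(2R_0)$. By theorem 2.2(e), $q\ge e^{-C\gamma}(b+c)$.

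In the last four cases the long sides of the quadrilateral remain joined to each other through long edges, and the quadrilateral keeps its large triangle if it had one. So in no case does a triangle outside the quadrilateral change its status.

Each late flip therefore multiplies $A$ by at least $e^{-C\gamma}$. Between surgeries $d\log A/dt\ge-2|f|$. Hence $A$ is bounded away from $0$, a contradiction. QED

If $t_*<\infty$, the hypothesis of the proposition holds, because $|f|$ is bounded and $\mathcal E$ is integrable. Then the surgery times cannot accumulate at $t_*$. We conclude that $t_*=\infty$.

**5.2.** We next show that $f(t)$ converges. Let $\mathcal Z$ be the set of $z\in\mathbf R^V$ such that $\sum_{v\in P}(z_v+\bar K_v)\in\pi\mathbf Z$ for each level set $P$ of $z$. A bounded subset of $\mathbf R^V$ contains only finitely many points of $\mathcal Z$.

Take any sequence $s_m\to\infty$. Since $\mathcal E$ is integrable, there are non-surgery times $t_m\in[s_m-1,s_m]$ with $\mathcal E(t_m)\to0$. Pass to a subsequence along which $f(t_m)\to z$.

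Let $I$ be a nonempty proper subset of the form $\{z>\text{const}\}$. By (4.2), $\Theta_I(t_m)\to0$. By lemma 4.3, $\Theta_I\to0$ uniformly on $[t_m,s_m]$. The sum $\sum_IK_v$ is continuous in time, so by (4.1) it stays within $o(1)$ of a single multiple of $\pi$ on that interval. Hence

$$\sum_I(z_v+\bar K_v)\in\pi\mathbf Z,\qquad \sum_If_v(s_m)\to\sum_Iz_v .$$

Both statements also hold for $I=V$. It follows that $z\in\mathcal Z$ and $\langle f(s_m),z\rangle\to|z|^2$. Since $|f(s_m)|\le|f(t_m)|\to|z|$, we get $f(s_m)\to z$.

Thus every limit point of $f(t)$ lies in $\mathcal Z$. The limit points of a bounded continuous path form a connected set, so $f(t)$ converges to a single $z$. As the sequence $s_m$ was arbitrary, we have also shown that $\Theta_I(t)\to0$ for each set $I$ as above.

**5.3.** We claim that $z=0$. Otherwise its smallest value $\mu$ is negative. Let $\mu+\delta$ be its next value, and put $I=\{z>\mu\}$. From some time on, all bands of $I$ are thin. Follow one of them, $B$.

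Outside $I$ the cone angles tend to $2\pi-\bar K_v-\mu>0$, while $\Theta(B)\to0$. By subsection 4.2, $A_-(B)>0$ for large $t$. Between surgeries, (1.1) gives

$$\frac d{dt}\log A_-\ge-2\mu-o(1),\qquad \frac d{dt}\log L\le-2\mu-\delta+o(1).$$

A flip lowers $\log(A_-/L)$ by at most $C\gamma$. By (2.3) and the integrability of $\mathcal E$, the gains up to time $t$ add up to $O(\sqrt t)$. Therefore, for large $t$,

$$\log\frac{A_-}L\ge\frac{\delta t}2-O(\sqrt t).$$

This contradicts the bound $A\le C\Theta L$ of lemma 4.1. Hence $f(t)\to0$.

**5.4.** We now obtain a first rate of convergence. We may assume that $f$ never vanishes, since otherwise the flow becomes stationary. Let $\delta(t)$ be the largest gap between consecutive values of $f(t)$, and $I(t)$ the set of vertices above that gap. Since $\sum f_v=0$,

$$|f|\le C\delta,\qquad \sum_{v\in I}f_v=\frac1{|V|}\sum_{v\in I,\ v'\notin I}(f_v-f_{v'})\ge\frac\delta2 .$$

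Let $t$ be large, so that $|f|$ is small. If $\sum_I\bar K_v\in\pi\mathbf Z$, then (4.1) gives $\Theta_I\ge\delta/2$. If not, it gives $\Theta_I\ge1/C$. In both cases (4.2) yields $\mathcal E\ge|f|^3/C$.

By (2.2), $|f(t)|\le C/t$, and so

$$\int_t^{2t}\sqrt{\mathcal E}\,ds\le\Big(t\int_t^{2t}\mathcal E\,ds\Big)^{1/2}\le\sqrt t\,|f(t)|\le\frac C{\sqrt t}.$$

Summing over dyadic intervals and using (2.3), we find

$$\int_0^\infty\sqrt{\mathcal E}\,dt<\infty,\qquad\sum\gamma<\infty.\tag{5.3}$$

**5.5.** Next we show that, for every nonempty proper $I\subset V$, the angle $\Theta_I$ is bounded away from $0$ at late regular stages.

Suppose not. By (5.3) and lemma 4.3, all bands of $I$ are thin from some time on, and $\Theta_I\to0$. Follow one of them, $B$. All cone angles have positive limits, so $A_+$ and $A_-$ are positive for large $t$.

By (2.1), the values of $f$ at the two ends of a base of length $x$ differ by at most

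$$x|\nabla f|=\Big(\frac{x^2}{2|\Delta|}\,\mathcal E_\Delta(f)\Big)^{1/2}\le\sqrt{W\mathcal E}\le\sqrt{\mathcal E}.$$

The ends in $I$ of two consecutive legs either coincide or are joined by a base. So at all these ends, $f$ is within $n\sqrt{\mathcal E}$ of one number $f_+(t)$. Similarly, at the other ends it is within $n\sqrt{\mathcal E}$ of one number $f_-(t)$. Between surgeries,

$$\frac d{dt}\log A_\pm=-2f_\pm+O(\sqrt{\mathcal E}),\qquad \frac d{dt}\log L=-f_+-f_-+O(\sqrt{\mathcal E}).$$

The derivative of $\log(A_+A_-/L^2)$ is therefore $O(\sqrt{\mathcal E})$, and a flip lowers this quantity by at most $C\gamma$. By (5.3), $A_+A_-/L^2$ is bounded away from $0$. But lemma 4.1 gives $A_+A_-/L^2\le C\Theta(B)^2\to0$. This contradiction proves the assertion.

**5.6.** Apply (4.2) once more to the largest gap of $f$. By subsection 5.5, $\mathcal E\ge|f|^2/C$ for large $t$, so $f$ decays exponentially. Together with (5.3), proposition 5.1 now shows that there are finitely many flips in $[0,\infty)$.

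After the last flip, (1.1) shows that the edge lengths converge exponentially fast to positive limits. By lemma 2.3 the limiting triangles are nondegenerate. The limit is a PL metric of curvature $\bar K$. QED

## §6. A Proof of Theorem 1.4

By hypothesis, the bands of any nonempty proper $I\subset V$ contain a triangle with all angles at least $\eta$. So $\Theta_I\ge\eta$. Applying (4.2) to the largest gap of $f$ gives $\mathcal E\ge|f|^2/C$. By (2.2), $f$ decays exponentially and $\sqrt{\mathcal E}\le-C\,d|f|/dt$. Thus $|f|$ and $\sqrt{\mathcal E}$ are integrable over the interval of existence.

The function $G$ is continuous up to degenerate triangles with positive sides. So (2.3) remains valid, and $\sum\gamma<\infty$.

In one of Luo's flips we have $\alpha=\pi$ and $a+b=p$, and all angles of $ijl$ are at least $\eta$. Hence $\varphi=\beta\in[\eta,\pi-\eta]$. The ratios of $c,d,q$ to $p$ lie between two positive constants, and $q\le\max(c,d)$. Theorem 2.2(c) holds for this flip by continuity, and gives

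$$\gamma\ge\frac{ab}{Cp^2}.\tag{6.1}$$

No flip increases the length of the longest edge. A flip that decreases the length of the shortest edge has $q<\min(a,b)$, so its gain is at least $1/C$. There are only finitely many such flips. Since $|f|$ is integrable, all lengths stay in a compact subset of $(0,\infty)$. By (6.1), every flip then has gain at least $1/C$, so the total number of flips is finite.

The hypothesis makes each surgery well defined, so the flow exists for all time. After the last surgery the lengths converge exponentially fast to positive limits, with curvature $\bar K$. A triangle that degenerates in the limit has only nondegenerate neighbors, and one more flip removes it. So the limit is a flat cone metric on $M$. QED

## Appendix A. A Proof of Theorem 2.2

**Part (a).** Since $\alpha+\beta>\pi$, the point $l$ lies inside the circle through $i,k,j$, and $k$ lies inside the circle through $i,j,l$. So each primed angle exceeds the corresponding old one. One of $\alpha,\beta$ is obtuse, so $p$ is the longest side of an old triangle.

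Each new triangle contains two primed angles, and one of them is acute. If, say, $\theta_a'$ is acute, then $a/\sin\theta_a'<a/\sin\theta_a$. This proves the statement about circumradii.

**Part (c).** We have

$$\theta_a+\theta_b=\pi-\alpha,\qquad\theta_c+\theta_d=\pi-\beta,$$

$$\theta_a'+\theta_b'=\beta,\qquad\theta_c'+\theta_d'=\alpha,\qquad\theta_a'+\theta_d'=\pi-\theta_b-\theta_c .$$

Hence there are $x,y>0$ with $x+y=\varphi$ such that

$$\theta_a'-\theta_a=\theta_c'-\theta_c=x,\qquad\theta_b'-\theta_b=\theta_d'-\theta_d=y .$$

The gain is

$$\gamma=\sum_{e=a,b,c,d}(\cos\theta_e'-\cos\theta_e)+\cos(\theta_a+\theta_b)+\cos(\theta_b+\theta_c)+\cos(\theta_c+\theta_d)+\cos(\theta_d+\theta_a).\tag{A1}$$

Put

$$X=\frac{\theta_a+\theta_c}2,\quad Y=\frac{\theta_b+\theta_d}2,\quad P=\cos\frac{\theta_a-\theta_c}2,\quad Q=\cos\frac{\theta_b-\theta_d}2 .$$

Then $P\ge\cos X$, $Q\ge\cos Y$ and $(X+x/2)+(Y+y/2)=\pi/2$. The sum-to-product formulas turn (A1) into

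$$\gamma=4PQ\sin\frac\varphi2-4P\sin\Big(X+\frac x2\Big)\sin\frac x2-4Q\sin\Big(Y+\frac y2\Big)\sin\frac y2 .$$

Fix $X,Y,x,y$. When $Q\ge\cos Y$, the right side is increasing in $P$, because $\cos Y\ge\sin(X+x/2)$ and $\sin(\varphi/2)\ge\sin(x/2)$. Likewise it is increasing in $Q$ when $P\ge\cos X$. So $\gamma$ is at least the value at $P=\cos X$, $Q=\cos Y$.

That value is found by substituting $(\theta_a,\theta_b,\theta_c,\theta_d)=(2X,2Y,0,0)$ in (A1), with the same $x$ and $y$. Since $(2X+x)+(2Y+y)=\pi$, we obtain

$$\gamma\ge\cos x+\cos y-\cos\varphi-1=4\sin\frac x2\sin\frac y2\cos\frac\varphi2.\tag{A2}$$

As in the classical proof of Ptolemy's inequality, inversion at $k$ takes $i,j,l$ to the vertices of a triangle with sides proportional to $ac,bd,pq$ and opposite angles $x,y,\pi-\varphi$. By the law of sines,

$$\sin^2\varphi\,\frac{abcd}{(ac+bd)^2}=\frac{\sin^2\varphi\,\sin x\sin y}{(\sin x+\sin y)^2}=4\sin\frac x2\sin\frac y2\cos\frac\varphi2\cdot\frac{\cos\frac\varphi2\cos\frac x2\cos\frac y2}{\cos^2\frac{x-y}2}.$$

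The last fraction is at most $1$, because $\cos\frac\varphi2\le\cos\frac x2\cos\frac y2\le\cos\frac{x-y}2$. Now (c) follows from (A2).

**Part (d).** Let $r=\tan(\alpha/2)$ and $s=\tan(\beta/2)$, so that $rs=\tau\ge\Lambda$. Then

$$\frac{\sin\alpha}{\sin\varphi}=\frac{r(1+s^2)}{(r+s)(rs-1)}\le\frac{rs}{rs-1}\le\frac{\Lambda}{\Lambda-1}.$$

The same holds with $\beta$ in place of $\alpha$.

**Part (e).** By the law of sines, $\kappa^2\le a/d\le\kappa^{-2}$. Parts (c) and (d) then give $bc/(b+c)^2\le C\gamma$. In the triangle $kjl$ the angle facing $q$ is $\theta_a+\theta_d$, so

$$q\ge(b+c)\sin\frac{\theta_a+\theta_d}2\ge\kappa(b+c).$$

Since also $(b+c)^2-q^2\le4bc$, we conclude that

$$\frac{(b+c)^2}{q^2}\le1+\frac{4bc}{\kappa^2(b+c)^2}\le1+C\gamma .$$

This proves (e). QED
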